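\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathfrak L}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large From one higher symmetry to a hierarchy for quad graph equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The symmetry test for discrete equations on the square lattice is considered. We prove that an equation without integrals which has one higher symmetry of any order, subject to an explicit condition on its two extreme derivatives, has infinitely many commuting higher symmetries. No Lax pair, polynomiality or expansion near a special solution is assumed.
\end{abstract}

{\it Keywords:} higher symmetry, non-autonomous symmetry, quad graph equation, Fokas conjecture, Jordan pair, loop algebra.

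\section{Introduction}

We study discrete equations
\begin{equation}\label{eq}
u_{1,1}=f(u,u_1,\bar u_1),\qquad f_uf_{u_1}f_{\bar u_1}\ne0,
\end{equation}
with dynamical variables $u_k=u_{k,0}$, $\bar u_k=u_{0,k}$ and shift operators $D$, $\bar D$. In formulas for symmetries the indices are counted from the current site $(m,n)$, and elsewhere from the origin. All functions belong to a field $K\supset\mathbb C$ of analytic functions, each depending on finitely many dynamical variables. The field is closed under partial derivatives and under $D^{\pm1}$, $\bar D^{\pm1}$. For an affine linear equation with a rational symmetry one can take rational functions, as in \cite{MWX}. The elements of $K$ which depend only on the $u_k$ form a subfield $\F$.

Necessary conditions for the existence of higher symmetries of (\ref{eq}) were found by Levi and Yamilov \cite{LY} and by Mikhailov, Wang and Xenitidis \cite{MWX}. Garifullin, Gudkova and Habibullin \cite{GGH} turned such conditions into a method of searching for a symmetry of a prescribed order. They found a three-point and a five-point symmetry of the Hydon--Viallet equation in two separate calculations. The test was developed further in \cite{MX,Xen,BX} and used for classification in \cite{GY}. In all this work it yields one symmetry at a time. Infinite hierarchies are obtained for particular equations from a Lax pair, a recursion operator or a master symmetry, see for instance \cite{MWX,GY2}.

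For scalar evolution equations, the expectation that one higher symmetry implies infinitely many is known as the Fokas conjecture \cite{Fokas}. Sanders and Wang proved it for homogeneous polynomial equations of positive weight \cite{SW}. The implication can fail for systems \cite{BSW}, and a recent positive result for a class of systems is \cite{Shi}. These proofs, like the perturbative theory of lattice equations \cite{MNW}, expand around a constant solution. Such an expansion is not available even for the symmetry $u_t=1/(u_1-u_{-1})$ of the discrete potential KdV equation.

The aim of this article is to prove the implication for quad graph equations without any expansion. Suppose that (\ref{eq}) has a symmetry
\begin{equation}\label{sym}
u_t=\chi^m\bar\chi^n\,g(u_{-j},\dots,u_j),\qquad j\ge1,\quad g_{u_j}g_{u_{-j}}\ne0,
\end{equation}
with nonzero constants $\chi,\bar\chi$. We impose two conditions.

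\medskip\noindent
(H1) There are no integrals in $\F$: if $W\in\F$ and $\bar DW=cW$ with $c\in\mathbb C$, then $W$ is constant.

\smallskip\noindent
(H2) $\dfrac{\delta}{\delta u}\log g_{u_j}=\dfrac{\delta}{\delta u}\log g_{u_{-j}}\ne0$, where $\dfrac\delta{\delta u}=\sum_kD^{-k}\dfrac\partial{\partial u_k}$.

\medskip
{\bf Theorem.} {\it If equation (\ref{eq}) has a symmetry (\ref{sym}) and (H1), (H2) hold, then for every $k\ge1$ it has a symmetry
$$u_{t_k}=g_k(m,n,u_{-kj},\dots,u_{kj})$$
with $\partial g_k/\partial u_{\pm kj}\ne0$ for all $m,n$. These symmetries commute. Each $g_k$ is a finite sum of elements of $\F$ multiplied by exponential polynomials in $m,n$.}

\medskip
Condition (H2) says that the two first canonical densities are nontrivial and equivalent up to a constant. Their equivalence is familiar as a condition for conservation laws of high order \cite{Yam}.

Several ideas of the proof are borrowed. The link between integrable systems and symmetric spaces or Jordan pairs goes back to \cite{FK,Svi}. The passage from parallel curvature to a Lie algebra is classical \cite{Nom}. Recovering a ring of functions from a discrete subspace of Laurent series is the basic step of Krichever theory \cite{SeW}. Here these structures are derived from the single symmetry (\ref{sym}).

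Section 2 introduces solutions of the linearized equation supported in half-planes. In section 3 the symmetry is used to define a connection on them. Its curvature is a Jordan pair (section 4), whose Lie algebra is a loop algebra (section 5). In section 6 we find a parallel loop parameter, and in section 7 its powers give the hierarchy. Section 8 treats the example of \cite{GGH}.

\section{Half-plane solutions of the linearized equation}

A vector field is a derivation $Y$ of $K$ obeying the chain rule. Equivalently, it is a solution $Yu_{m,n}\in K$ of the linearization of (\ref{eq}). The shifts act on vector fields by conjugation. The symmetry (\ref{sym}) is a field $X$ with $DX=\chi^{-1}X$ and $\bar DX=\bar\chi^{-1}X$.

Let $V_a$ consist of the fields with $Yu_{m,n}=0$ for $m<a$, and $V'_b$ of those with $Yu_{m,n}=0$ for $m>b$. Put $V=\bigcup V_a$ and $V'=\bigcup V'_b$. The reflection $m\to-m$ exchanges $V$ and $V'$ and preserves our assumptions, so we use mirror statements freely.

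Solving the linearized equation column by column, we see that $Y\in V$ is determined by its coordinates $Y_m=Yu_m$. These may be any sequence vanishing for $m\ll0$. Let $\partial_m\in V_m$ and $\partial'_m\in V'_m$ be the fields which act on $\F$ as $\partial/\partial u_m$. They form topological bases of $V$ and $V'$. On the next row,
$$\varphi_m:=\partial_mu_{m,1}=D^{m-1}f_{u_1},\qquad \varphi'_m:=\partial'_mu_{m,1}=-D^m(f_u/f_{\bar u_1}).$$
Thus $\partial_m\equiv\varphi_m\bar D\partial_m$ modulo $V_{m+1}$, and similarly for $\partial'_m$. To work {\it over $\F$} means to take coordinates in $\F$ and to restrict all fields to $\F$.

Put $G_{mp}=\partial(Xu_m)/\partial u_p$, $w_m=G_{m,m+j}$ and $w'_m=G_{m,m-j}$. Then
$$[X,Y]_m=X(Y_m)-\sum_pG_{mp}Y_p,$$
so $\ad X$ maps $V_a$ bijectively onto $V_{a-j}$. Hence there are bases over $\F$, adapted to the filtrations, such that
\begin{equation}\label{frames}
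[X,v_a]=v_{a-j},\qquad [X,v'_b]=-v'_{b+j},\qquad v_a\in V_a,\ v'_b\in V'_b.
\end{equation}
Comparing the leading coefficients of $\ad X$ on rows $0$ and $1$ gives the first two integrability conditions of \cite{LY,GGH}:
\begin{equation}\label{first}
\bar\chi\,\frac{\bar Dw_m}{w_m}=\frac{\varphi_m}{\varphi_{m+j}},\qquad
\bar\chi\,\frac{\bar Dw'_m}{w'_m}=\frac{\varphi'_m}{\varphi'_{m-j}}.
\end{equation}

By a tensor we mean a $K$-multilinear map whose arguments and values lie in $V$, $V'$ or terms of their filtrations. We require continuity: when the arguments range over fixed terms, so do the values, and each coordinate of the value involves finitely many coordinates of the arguments. To define the {\it weight} of a tensor, count $+1$ for each argument in $V$ and $-1$ for each argument in $V'$, and count the value with the opposite sign.

\medskip
{\bf Lemma 1.} {\it a) Let $0\ne h\in K$ and $h=c\,\bar D(h)\prod\varphi_m^{p_m}(\varphi'_m)^{q_m}$, where $c\in\mathbb C$ and the product is finite. Then $\sum p_m=\sum q_m$.

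b) A tensor of nonzero weight which commutes with $\bar D$ vanishes.

c) $V\cap V'=0$.

d) A function annihilated by $V$ and $V'$ is constant.}

{\bf Proof.} a) We have $h\in\F$, since otherwise an extreme variable $\bar u_k$ would occur on one side only. Divide the relation shifted by $D^j$ by the relation itself and use (\ref{first}). It follows that
$$W=\frac{D^jh}{h}\prod w_m^{-p_m}(w'_{m+j})^{q_m}$$
satisfies $\bar DW=c'W$. By (H1) it is constant. Apply $\delta/\delta u$ to $\log W$ and use (H2).

b) If the tensor is nonzero, continuity provides an extreme nonzero matrix element $h$. This means that moving arguments deeper into their filtrations, or the index of the value the opposite way, gives only zeros. The triangular change of basis $\partial_m\to\bar D\partial_m$, $\partial'_m\to\bar D\partial'_m$ then multiplies $h$ by diagonal factors only. This gives a relation as in a), with $\sum p_m-\sum q_m$ equal to the weight.

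c) Take $0\ne Y\in V_a\cap V'_b$ with $b-a$ minimal. This space is one-dimensional and $\bar D$-stable. So $h=Y_a/Y_b$ satisfies $\bar Dh=h\varphi_a/\varphi'_b$, contrary to a).

d) Such a function $c$ depends only on the variables $u_{0,n}$, and its shifts $\bar D^nc$ are annihilated as well. For a finitely supported sequence $y$ put
\begin{equation}\label{sy}
s_y=\sum y_m\partial_m-\sum y_m\partial'_m .
\end{equation}
If $c$ is not constant, the equations $s_y(\bar D^nc)=0$ form a linear recurrence of finite order for $s_yu_{0,n}$, solvable in both directions. So for some $y\ne0$ the field $s_y$ vanishes on column $0$. It also vanishes on row $0$, hence everywhere, contrary to c). $\square$

\section{The connection defined by a symmetry}

Let $\mathfrak D$ be the Lie algebra of operators $\xi$ of the following kind. On $K$ the operator is a vector field, denoted by $|\xi|$. On the coordinates in $V$ and $V'$ it acts as $|\xi|+\Gamma$ and $|\xi|+\Gamma'$, where the matrices $\Gamma,\Gamma'$ preserve the filtrations. The field $X$ acts on $V$ and $V'$ by $\ad X=X-G$.

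\medskip
{\bf Lemma 2.} {\it There is a unique family $\nabla_Y\in\mathfrak D$, $Y\in V\cup V'$, such that
\begin{equation}\label{inv}
|\nabla_Y|=Y,\qquad [X,\nabla_Y]=\nabla_{[X,Y]},
\end{equation}
and each diagonal of the matrices $\Gamma(Y),\Gamma'(Y)$ of $\nabla_Y$ vanishes far to the left if $Y\in V$, and far to the right if $Y\in V'$. It is $K$-linear in $Y$, is defined over $\F$ and commutes with both shifts. Moreover,}
\begin{equation}\label{supp}
\Gamma(Y)_{pq}=0\quad\mbox{if}\quad Y\in V_a,\ p<a,\quad\mbox{or}\quad Y\in V'_b,\ q>b+j.
\end{equation}

{\bf Proof.} For $\Gamma=\Gamma(Y)$, condition (\ref{inv}) says that for all $p\ge q$
\begin{multline}\label{rec}
w_p\Gamma_{p+j,q+j}-w_q\Gamma_{pq}=Y(G_{p,q+j})+X(\Gamma_{p,q+j})-\Gamma([X,Y])_{p,q+j}\\
-\sum_{r<p+j}G_{pr}\Gamma_{r,q+j}+\sum_{r>q}\Gamma_{pr}G_{r,q+j}.
\end{multline}
The right side involves only diagonals with number less than $p-q$. We use induction on $p-q$, for all $Y$ at once. By (\ref{supp}) for the earlier diagonals, the right side vanishes if $Y\in V_a$ and $p+j<a$, and also if $Y\in V'_b$ and $q>b+j$. So (\ref{rec}) has exactly one solution vanishing at the required end. It satisfies (\ref{supp}) and is defined over $\F$. It is $K$-linear, since the two terms with $X(h)$ cancel when $Y$ is replaced by $hY$. The matrix $\Gamma'$ is given by the mirror argument.

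The shifts multiply $X$ by constants. They also preserve the boundary condition, because the $(p,q)$ entry of the transition matrix between two rows depends only on columns within distance one of the interval between $p$ and $q$. By uniqueness, $\nabla$ commutes with the shifts. $\square$

\medskip
For $Y,Z\in V\cup V'$ define the $K$-bilinear expression
$$B(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{\nabla_YZ}+\nabla_{\nabla_ZY}\in\mathfrak D,$$
and let
$$(\nabla_ZB)(Y,Y')=[\nabla_Z,B(Y,Y')]-B(\nabla_ZY,Y')-B(Y,\nabla_ZY').$$
By (\ref{inv}), everything built from $\nabla$ is $X$-invariant. For instance,
\begin{equation}\label{Binv}
[X,B(Y,Z)]=B([X,Y],Z)+B(Y,[X,Z]).
\end{equation}
For a $K$-linear operator $\gamma$ on $V$ we have, modulo deeper terms,
\begin{equation}\label{diff}
\gamma v_c\equiv s(c)v_{c+k}\ \mbox{ for all } c\quad\Longrightarrow\quad[X,\gamma]v_c\equiv\bigl(s(c)-s(c-j)\bigr)v_{c+k-j}.
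\end{equation}

{\bf Lemma 3.} {\it a) $B$ vanishes on $V\times V$ and on $V'\times V'$.

b) Let $Y\in V_a$, $Y'\in V'_b$ and $a-b>j$. Then $|B(Y,Y')|=0$, $B(Y,Y')V_c\subset V_{c+a-b-2j}$, and $(\nabla_ZB)(Y,Y')=0$ for all $Z$.}

{\bf Proof.} a) On $V\times V$ the map $|B|$ is a $V$-valued tensor of weight one, so it vanishes. Thus $B(Y,Z)$ is $K$-linear, and its diagonals vanish far to the left. Take the first diagonal which is nonzero for some $Y,Z$. By (\ref{Binv}) and (\ref{diff}) it is $j$-periodic in the basis (\ref{frames}), a contradiction.

b) On row $0$ the field $|B(Y,Y')|$ has coordinates $\Gamma(Y')Y-\Gamma'(Y)Y'$. They vanish by (\ref{supp}) and its mirror image. By $\bar D$-invariance the field vanishes on every row.

The inclusion is trivial for $a-b\le2j$. For larger $a-b$ use induction. Suppose the first nonzero diagonal of $B(Y,Y')$ has number $k<a-b-2j$. By (\ref{Binv}), (\ref{diff}) and the induction hypothesis it is $j$-periodic. By (\ref{supp}) the entries with $b+j<q\le p<a$ vanish. They include $j$ consecutive entries of this diagonal, a contradiction.

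Finally, $\nabla B$ restricted to $V_a\times V'_b$ consists of tensors of weight $\pm1$, so Lemma 1b) applies. $\square$

\section{The Jordan pair of a quad graph equation}

We pass to the frame bundle. Adjoin to $K$ independent entries of two triangular matrices, and put
$$E_a=\sum_{p\ge a}T_{pa}\partial_p,\qquad E'_b=\sum_{p\le b}T'_{pb}\partial'_p.$$
Each $\xi\in\mathfrak D$ extends to a derivation of the enlarged field by the rule $\xi E_a=\xi E'_b=0$, and this derivation determines $\xi$. We write $E_a$ also for the derivation $\sum T_{pa}\nabla_{\partial_p}$, and likewise for $E'_b$. By (\ref{supp}) these sums are finite on each function. Then
$$[E_a,E_c]=0,\qquad [E_a,E'_b]=B(E_a,E'_b),\qquad [[E_a,E'_b],E_c]=\Theta(E_a,E'_b,E_c),$$
where
$$\Theta(Y,Y',Z)=-(\nabla_ZB)(Y,Y')-\nabla_{B(Y,Y')Z}.$$
By the Jacobi identity, $\Theta$ is symmetric in $Y,Z\in V$.

We claim that
\begin{equation}\label{theta}
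\Theta(V_a,V'_b,V_c)\subset\{\nabla_Z:\ Z\in V_{a+c-b-2j}\}.
\end{equation}
For $a-b>j$ this is Lemma 3b), and by symmetry it holds for $c-b>j$. Put $\Theta_{abc}=\Theta(v_a,v'_b,v_c)$. Invariance under $X$ gives
\begin{equation}\label{prop}
\Theta_{a-j,b,c}-\Theta_{a,b+j,c}=[X,\Theta_{abc}]-\Theta_{a,b,c-j}.
\end{equation}
Use descending induction on $x=a-b$. By (\ref{prop}), the class of $\Theta_{b+x,b,c}$ modulo the right side of (\ref{theta}) is $j$-periodic in $b$. It is zero for $b<c-j$, hence for all $b$. This proves (\ref{theta}).

So $\Theta(Y,Y',Z)=\nabla_{J(Y,Y',Z)}$ for a tensor $J:V\times V'\times V\to V$. Let $J':V'\times V\times V'\to V'$ be its mirror image. Both are invariant under $X$ and the shifts. Their covariant derivatives have weight $\pm1$ and vanish. Thus the coefficients in $[[E_a,E'_b],E_c]=\sum J_{abc}^{\,p}E_p$ are annihilated by all $E$ and $E'$. For $L(x,y)=J(x,y,\cdot)$ the Jacobi identity now gives
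$$[L(x,y),L(x',y')]=L(J(x,y,x'),y')-L(x',J'(y,x,y')),$$
and likewise for $J'$. In other words, $(V,V')$ is a Jordan pair \cite{Loos}.

Let $\tilde\LL=V\oplus\tilde\LL_0\oplus V'$ be its universal Tits--Kantor--Koecher algebra, with bracket $\{\,,\}$. Here $\{x,y\}=x\otimes y$ acts on $V$ by $L(x,y)$ and on $V'$ by $-J'(y,x,\cdot)$, and $\tilde\LL_0$ is $V\otimes V'$ modulo the relations of skew symmetry. Factoring out the part of $\tilde\LL_0$ which acts trivially gives the usual algebra $\LL=V\oplus\LL_0\oplus V'$. Put
$$\alpha(Y)=\nabla_Y,\qquad\alpha(Y')=\nabla_{Y'},\qquad\alpha(Y\otimes Y')=B(Y,Y').$$
We have shown that $\alpha$ respects the relations and the bracket on elements which are constant in the frames $E,E'$. Expanding arbitrary elements in these frames, we obtain the following statement.

\medskip
{\bf Proposition 1.} {\it The $K$-linear map $\alpha:\tilde\LL\to\mathfrak D$ is well defined, each $\alpha(s)$ is a derivation of $\tilde\LL$, and}
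\begin{equation}\label{main}
[\alpha(s),\alpha(t)]=\alpha([\![s,t]\!]),\qquad [\![s,t]\!]=\{s,t\}+\alpha(s)t-\alpha(t)s.
\end{equation}

From now on $s_y$ of (\ref{sy}) is regarded as an element of $V\oplus V'$. The operator $\alpha(s_y)$ annihilates $\F$.

\medskip
{\bf Lemma 4.} {\it The tensors $J$ and $J'$ are not both zero.}

{\bf Proof.} Suppose they are. Then $B(V_a,V'_b)=0$ for $a-b>j$. Work over $\F$. By (\ref{rec}) with $p=q$, the diagonal entries of $\alpha(s_y)$ on $V$ and $V'$ are $\epsilon_p(y)$ and $-\epsilon'_p(y)$, where
$$\epsilon_p(y)=\sum_{r\equiv p\ ({\rm mod}\ j)}\ \sum_my_m\frac{\partial\log w_r}{\partial u_m},$$
and $\epsilon'_p$ is defined in the same way by $w'$. An integer combination of the functionals $\epsilon_p,\epsilon'_p$ is nonzero if the sum of its coefficients is nonzero: add $j$ consecutive shifts of it and use (H2). Fix $y$ on which all such combinations with at most three terms $\pm\epsilon_p,\pm\epsilon'_p$ are nonzero. Let $y$ be supported in $(-N,N)$.

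Consider the elements $s=Y+c+Y'$ for which $\alpha(s)$ annihilates $\F$, where $Y\in V_{-N}$, $Y'\in V'_N$, and $c\in V_{-N}\otimes V'_N$ is taken modulo the $V_a\otimes V'_b$ with $a-b>j$. They form a finite-dimensional space. By (\ref{main}) the linear operator $M=[\![s_y,\cdot]\!]$ acts on it. It multiplies the nonzero functional $s\mapsto Y_{-N}$ by $\epsilon=\epsilon_{-N}(y)$. So $Ms=\epsilon s$ for some $s\ne0$.

Then $[\alpha(s_y),\alpha(s)]=\epsilon\,\alpha(s)$. By the choice of $y$, the number $\epsilon$ is not a difference of two diagonal entries of $\alpha(s_y)$ on $V$, or on $V'$. Looking at the first nonzero diagonal, we get $\alpha(s)=0$. Hence $\alpha(s_y)Y'=\epsilon Y'$, which forces $Y'=0$. Also $Y\ne0$, since $\epsilon$ differs from the eigenvalues $\epsilon_p-\epsilon'_r$ of $\alpha(s_y)$ on the components $c$.

The mirror argument gives $s'=c'+Y'$ with $\alpha(s')=0$ and $Y'\ne0$. Apply (\ref{main}) to the shifts of $s$ and $s'$ to get $B(D^aY,D^bY')=0$ for all $a,b$. These shifts form topological bases, so $B=0$. Now $\alpha(s)=0$ means $Y=0$, a contradiction. $\square$

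\section{Identification of the loop algebra}

Work over $\F$. Give $v_a$ the degree $a$ and $v'_b$ the degree $-b-\kappa$, where $\kappa$ is the least integer for which $J$ and $J'$ do not lower the total degree. It exists by (\ref{theta}) and Lemma 4. The associated graded Jordan pair has a nonzero product. Let $x_p,y_q$ be the classes of the basis vectors (\ref{frames}) of degrees $p,q$, and write
$$J(x_p,y_q,x_r)=s(p,q,r)\,x_{p+q+r}.$$
The coefficients have three properties.

(i) The set of zeros of $s$ is invariant under $(p,q,r)\to(p+1,q-1,r+1)$. This is invariance under $D$.

(ii) If $p+q$ is large, $s(p,q,r)$ is a polynomial in $r$ on each residue class modulo $j$. Indeed, then $L=-B$. All repeated commutators of $X$ with $B$ preserve the filtration by (\ref{Binv}), so by (\ref{diff}) some repeated $j$-step difference of $s$ vanishes.

(iii) If $s$ vanishes whenever $p+q$ is large, then $s=0$. The same holds with $p,q,r$ restricted to $j\mathbb Z$. This follows by the descending induction used for (\ref{theta}), applied to the leading terms of (\ref{prop}).

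Put $Q_xy=\frac12J(x,y,x)$, and define $Q_y$ in the same way by $J'$. By (i) there are sets $S,S'\subset\mathbb Z$ such that $Q_{x_p}y_q\ne0$ exactly for $p+q\in S$, and $Q_{y_q}x_p\ne0$ exactly for $p+q\in S'$.

\medskip
{\bf Lemma 5.} {\it $S=S'=d\,\mathbb Z$ for a divisor $d$ of $j$.}

{\bf Proof.} We use two standard identities \cite{Loos}:
$$Q_{Q_xy}=Q_xQ_yQ_x,\qquad L(x,y)^2=L(Q_xy,y)+2Q_xQ_y.$$
Let $n,t\in S$. Apply the first identity with $x=x_0$, $y=y_n$ to $y_{t-n}$. The left side is nonzero, so $t-n\in S$, $t\in S'$ and $t+n\in S$. Together with the mirror statement, this shows that $S=S'$ is empty or a subgroup.

Suppose $S$ is empty. Then $(\ad x_p)^2=(\ad y_q)^2=0$ in the Lie algebra of the graded pair. By the theorem of Kostrikin and Zelmanov \cite{KZ}, finitely many such elements generate a nilpotent Lie algebra. We may assume $s\ne0$. By (ii) and (iii), some $L(x_p,y_q)$ with $p+q>0$ is nonzero on $x_r$ for all large $r$ in a residue class. By (i), $j$ shifts of this operator cover all classes. Suitable products of them of any length are nonzero on a fixed $x_r$, a contradiction.

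Thus $0\in S$ and $s(0,0,0)\ne0$. By (ii) and (iii) there are $p,q\in j\mathbb Z$ with $n=p+q$ large and $L(x_p,y_q)^2\ne0$. If $n\notin S$, both terms on the right of the second identity vanish. So $n\in S$, and $Q_{x_p}Q_{y_q}x_r\ne0$ exactly for $r+q\in S$. By the second identity and (ii), the coefficient of this operator is polynomial on $j\mathbb Z$. Hence $S$ contains almost all of $j\mathbb Z$, and $j\in S$. $\square$

\medskip
After rescaling $y_{-r}$, each pair $(x_r,y_{-r})$ is an idempotent, that is, $Q_xy=x$ and $Q_yx=y$. The derivation $\{x_r,y_{-r}\}$ has a Peirce eigenvalue $c(t-r)\in\{0,1,2\}$ on $x_t$, and the opposite one on $y_{-t}$. By Lemma 5, $c(t)=2$ exactly for $t\in d\,\mathbb Z$. Since $Q_{x_t}y_{d-t}$ is a nonzero multiple of $x_{t+d}$, we have $c(t+d)+c(t-d)=2c(t)$. Being bounded, $c$ has period $d$.

These idempotents lift to $(V,V')$. Take lifts $x,y$. For the Jordan product $\frac12J(\cdot,y,\cdot)$, the element $x$ generates a complete associative algebra and $x^2\equiv x$. This algebra contains an idempotent $e^+\equiv x$, and we put $e^-=Q_ye^+$. We do this for $r=0,\dots,d-1$ in turn, each time inside a joint Peirce space of the earlier lifts. The elements $h_r=\{e_r^+,e_r^-\}$ then commute. Their joint eigenspaces give
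$$V=\bigoplus_{r=0}^{d-1}U_r,\qquad V'=\bigoplus_{r=0}^{d-1}U'_r,$$
where $(U_r,U'_r)$ is the Peirce 2-space of $(e_r^+,e_r^-)$. It is the double of a unital Jordan algebra \cite{Loos}. By Lemma 5 every nonzero element of that algebra is invertible. An element $z$ of degree $-d$ relative to the unit generates, with its inverse, a dense associative subalgebra. So the algebra is the field $\F((z^{-1}))$.

Let $\beta_r$ be the weight of $U_r$ for the span of the $h_t$. The space $\{U_r,U'_t\}$, $t\ne r$, vanishes if $c(t-r)=0$. If $c(t-r)=1$, its weight $\beta_r-\beta_t$ is obtained from $-\beta_t$ by the reflection in $\beta_r$. These reflections are induced by automorphisms of $\LL$, so every nonzero weight has an $sl_2$-triple and the nonzero weights form a root system. It is simply laced, since $\beta_t(h_r)\in\{0,1\}$ for $t\ne r$. Triples for the simple roots satisfy the Serre relations, by their weights. Thus $\LL$ is a centreless Lie algebra graded by this root system, and it is the direct sum of the ideals belonging to the irreducible components.

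We apply the theorem of Berman and Moody \cite{BM} to each ideal of rank at least two. It makes a root space into a unital alternative algebra $A$, whose product is expressed through Lie brackets. If $A$ is commutative and associative, the ideal is $\g\otimes A$ with $\g$ split simple. In our case the product is continuous and the powers of $z$ span a dense subalgebra, so $A=\F((z^{-1}))$. An ideal of rank one is $sl_2(A)$ directly.

On $U_t$ with $c(t-r)\ne0$, the elements $z^{\pm1}$ act as multiples of $L(z^{\pm1}e_r^+,e_r^-)$. It follows that $z$ lowers the degree by exactly $d$ throughout its ideal. We have proved the following statement.

\medskip
{\bf Proposition 2.} {\it $\LL=\bigoplus_i\g_i\otimes A_i$, where the sum is finite, the $\g_i$ are split simple and simply laced, $A_i=\F((z_i^{-1}))$ and $\deg z_i=-d$. The shift $D$ permutes the summands cyclically. The same description holds over $K$, and $\bar D$ and $\nabla$ preserve each summand.}

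\medskip
{\bf Lemma 6.} {\it The map $\alpha$ factors through $\LL$.}

{\bf Proof.} The algebra $\tilde\LL$ is a perfect central extension of $\LL$. By Kassel's theorem \cite{Kas} it is a quotient of $\bigoplus_i(\g_i\otimes A_i\oplus\Omega^1_{A_i}/dA_i)$, where
$$\{\phi e_\beta,\psi e_{-\beta}\}=\phi\psi h_\beta+\psi\,d\phi.$$
The map $B$ is continuous by Lemma 3, so $\alpha(\psi\,d\phi)={\rm res}(\psi\,d\phi)\,C_i$ for some $C_i\in\mathfrak D$. We must show that $C_i=0$.

Let $\mathfrak n$ be the span of the $\{Y,Y'\}$ of positive total degree. Their central parts have zero residues. Therefore $\alpha$ vanishes on every element of $\mathfrak n$ which acts trivially on $V\oplus V'$.

Extend the idempotents to all $r$ by $e^\pm_{r+d}=z_i^{\mp1}e_r^\pm$. Fix $i$, and let $\tilde H_a=\sum\{e_r^+,e_r^-\}$, summed over the $r\in[a,a+d)$ which belong to the $i$-th summand. This element acts by a constant on the $i$-th part of $V$, by the opposite constant on that of $V'$, and by zero elsewhere. Modulo $\mathfrak n$, the element $\{e_r^+,e_r^-\}$ depends only on the graded idempotent, which is unique up to $(x,y)\to(tx,y/t)$. Hence
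$$\bar D\tilde H_a-\tilde H_a,\qquad D^d\tilde H_a-\tilde H_{a+d},\qquad\alpha(s)\tilde H_a$$
lie in $\mathfrak n$ and act trivially. So $H=\alpha(\tilde H_0)$ and $C_i$ commute with $\bar D$, and
\begin{equation}\label{unip}
D^dH=H-lC_i,\qquad D^dC_i=C_i,
\end{equation}
with an integer $l>0$. By (\ref{main}) we also have $[H,C_i]=0$ and
$$[\,|H|,Y]=\{\tilde H_0,Y\}+HY,\qquad[\,|C_i|,Y]=C_iY.$$

Thus the fields $|H|$, $|C_i|$ preserve both filtrations. They are defined over $\F$, so their values on $u_m$ depend on $u_m$ only. Let $\zeta$ be a constant combination of them with $\zeta u_m=0$. The linearized equation gives $\bar D(\zeta u_{m+1})=\varphi_{m+1}\zeta u_{m+1}$, so $\zeta u_{m+1}=0$ by Lemma 1a). Continuing in both directions, we get $\zeta=0$. Commuting vector fields on a line are proportional. Therefore $|H|$ and $|C_i|$ span at most a line over $\mathbb C$. By (\ref{unip}), $|C_i|=0$, and then $C_iY=0$ for all $Y$. $\square$

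\medskip
Call an element {\it deep} if its degree is sufficiently large. By Lemma 3,
\begin{equation}\label{deep}
|\alpha(c)|=0,\qquad\alpha(c)=-\ad c\qquad\mbox{for deep }c\in\LL_0.
\end{equation}

\section{Construction of a spectral parameter}

The connection acts by derivations on the centroid $A=\bigoplus A_i$ of $\LL$. We need a parallel element of $A$ of positive order, where the {\it order} is the highest power of the $z_i$ that occurs. Call a subspace of $\LL$ {\it large} if, for some $N$, it spans $\LL$ together with the elements of order at most $N$. A subspace of finite codimension in a large one is large.

Put $\theta(s)=\ad s+\alpha(s)$. By (\ref{main}), $[\theta(s),\theta(t)]=\theta([\![s,t]\!])$. Over $K$, let $\PP^0$ consist of those $a\in\LL$ for which $\alpha(a)$ annihilates all $u_m$, $\partial_m$ and $\partial'_m$. Put $\PP^1=\bar D\PP^0$.

\medskip
{\bf Lemma 7.} {\it The space $\PP^0$ is a large subalgebra without nonzero deep elements. It is stable under $D$ and under all $\theta(Y)$, $Y\in V\cup V'$.}

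{\bf Proof.} Let $a=Y+c+Y'\in\PP^0$ be deep. By (\ref{deep}), $Y+Y'$ vanishes on row $0$. The supports are disjoint, so $Y=Y'=0$, and then $c=0$.

The space $\PP^0$ is given by linear equations over $\F$, so it is spanned by its elements over $\F$. By (\ref{main}) it is a subalgebra and is stable under $\theta(\partial_m)$ and $\theta(\partial'_m)$. By linearity and continuity it is stable under all $\theta(Y)$. Stability under $D$ is clear.

It remains to prove, over $\F$, that $\PP^0$ is large. The operators $\theta(s)$ for which $\alpha(s)$ annihilates $\F$ form a Lie algebra $\mathfrak S$ of continuous $\F$-linear derivations of $\LL$. Thus
$$\mathfrak S\subset\LL\rtimes\mathcal W,\qquad\mathcal W=\bigoplus A_i\,\partial/\partial z_i.$$
Let $v\in\g_i\cap V$, and let $y$ consist of the coordinates of $z_i^Nv$ with $m\le0$. Then $\theta(s_y)\in\mathfrak S$ differs from $z_i^Nv$ by terms whose order is bounded independently of $N$. The same holds for $V'$. Taking commutators, we find for every $v\in\g_i$ and every large $N$ an element
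\begin{equation}\label{approx}
z_i^Nv+(\mbox{terms of order at most }N/2+{\rm const})\in\mathfrak S.
\end{equation}

We show that the ideal $\mathfrak S\cap\LL$ is large. This is clear if $\mathfrak S\subset\LL$, so assume otherwise. With $a\circ b=ab+ba$, the alternating product of four operators is
$$P(a_1,a_2,a_3,a_4)=[a_1,a_2]\circ[a_3,a_4]-[a_1,a_3]\circ[a_2,a_4]+[a_1,a_4]\circ[a_2,a_3].$$
For $s_1,\dots,s_5\in\mathfrak S$, the element $t=P(\ad s_1,\dots,\ad s_4)s_5$ has no $\mathcal W$-part. This is the standard identity for vector fields on a line: the expression contains four derivatives, whereas a nonzero alternating expression in four functions needs at least six. For any $i$ we can make the $i$-th component of $t$ nonzero, as follows.

If $\g_i$ has rank at least two, take elements (\ref{approx}) with $v=h',h'',e_\beta,e_\gamma,h'''$. Here $\beta,\gamma$ are adjacent simple roots and the Cartan elements are generic. Up to sign, the leading term of $t$ is
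$$(\beta\wedge\gamma)(h',h'')\,(\beta-\gamma)(h''')\,z_i^{5N}\{e_\beta,e_\gamma\}\ne0.$$

If $\g_i=sl_2$, by $D$-invariance there is $s_1\in\mathfrak S$ with a nonzero part $\delta\in A_i\,\partial/\partial z_i$. For $s_2,\dots,s_5$ take (\ref{approx}) with $v=e_\beta,e_{-\beta},h_\beta,h_\beta$. The product $P$ vanishes on $sl_2(A_i)$, which has dimension three. The terms of $t$ containing a $\mathcal W$-part of $s_2,\dots,s_5$ have order at most $3N+{\rm const}$. The remaining term is $8\,\delta(z_i^{2N})z_i^{2N}h_\beta$ plus lower ones. Its order is $4N-{\rm const}$, so it does not cancel for large $N$.

Commuting $t$ with the elements (\ref{approx}), we obtain all leading terms $z_i^Nv$ with $N$ large. So $\mathfrak S\cap\LL$ is large.

Finally, let $\theta(s)=\ad a$ belong to $\mathfrak S\cap\LL$. Then $\alpha(s)=\ad c$, where $c=a-s\in\LL_0$ has nonnegative degree. Finitely many linear conditions on $s$ make $c$ deep. Under these conditions $\alpha(a)=\alpha(s)+\alpha(c)=0$ over $\F$ by (\ref{deep}), that is, $a\in\PP^0$. $\square$

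\medskip
We now compare two rows. If $a\in\PP^0$ and $\alpha(a)\bar u_1=0$, then $\alpha(a)$ annihilates both rows, and $a\in\PP^1$. Hence $\mathfrak Q=\PP^0\cap\PP^1$ has codimension at most one in $\PP^0$, and likewise in $\PP^1$.

On the other hand, $\PP^0\ne\PP^1$. Otherwise $\PP^0$ is $\bar D$-stable, so $|\alpha(a)|$ vanishes on all rows for $a\in\PP^0$. Being large, $\PP^0$ contains an element $Y+c+Y'$ with $Y\ne0$ and $c$ deep. Then $Y=-Y'$, contrary to Lemma 1c).

Consider the conductor
$$\mathfrak d=\{\phi\in A:\ \phi\,(\PP^0+\PP^1)\subset\mathfrak Q\}.$$
It is closed under multiplication, is stable under $D$ and $\nabla$ by Lemma 7, and does not contain $1$.

It is also nonzero. The algebras $\g_i$ have equal dimensions, and $\ad\g_i$ generates the full matrix algebra ${\rm End}\,\g_i$. By the theorem of Formanek and Razmyslov \cite{Row}, this algebra has a multilinear polynomial whose values are scalar and not all zero. Evaluate it on products of operators from $\ad\mathfrak Q$. Since $\mathfrak Q$ is large, we get elements of $A$ of unbounded order which preserve $\PP^0$ and $\PP^1$. Some nonzero combination of them annihilates the finite-dimensional space $(\PP^0+\PP^1)/\mathfrak Q$.

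Every nonzero $\phi\in\mathfrak d$ has positive order. Otherwise $\phi$ acts on the finite-dimensional space of elements of $\PP^0$ of order at most $N$, and for large $N$ this shows that $\phi$ is algebraic over $K$. So its components lie in $K$, and $\mathfrak d$ contains a nonzero idempotent. Using the shifts of this idempotent we would get $1\in\mathfrak d$.

Order the monomials $z_i^N$ first by $N$ and then by $i$. Choose $\phi\in\mathfrak d$ with the least leading monomial, say $z_i^N$, where $N>0$. By minimality $\nabla_Y\phi\in K\phi$ for all $Y$.

Let $\mu_0$ be the multiple of $z_i^{j/d}$ such that $\mu_0v_a\equiv v_{a-j}$ for one index $a$ belonging to the $i$-th summand. By (\ref{inv}), the diagonal of $\nabla_Y$ in the basis (\ref{frames}) is $j$-periodic. So $\nabla_Y\mu_0$ has lower order than $\mu_0$. Let $\phi_i$ be the $i$-th component of $\phi$, and let $\psi$ be the multiple of $\phi_i^{j/d}$ with leading term $\mu_0^N$. Then $\nabla_Y\psi$ lies in $K\psi$ and has lower order, so it vanishes. The root $\mu=\psi^{1/N}$ with leading term $\mu_0$ is parallel too. Adding shifts of $\mu$, one in each $A_i$, we obtain the following statement.

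\medskip
{\bf Proposition 3.} {\it There is $R\in A$ with $\nabla R=0$, all of whose components have degree $-j$.}

\section{Evaluation of the hierarchy}

Let $h\in\LL_0$ act as $1$ on $V$ and as $-1$ on $V'$. For a parallel element $\phi\in A$ define the vector field
\begin{equation}\label{Z}
Z_\phi=|\alpha(\phi h)|.
\end{equation}
Like any vector field, it solves the linearized equation on the whole lattice. We show that the fields $Z_{R^k}$ have the properties stated in the Theorem.

We have $\alpha(s)(\phi h)=0$ for all $s$. So (\ref{main}) gives $[Z_\phi,Z_\psi]=0$ and
$$[Z_\phi,Y]=\phi Y+\alpha(\phi h)Y,\qquad[Z_\phi,Y']=-\phi Y'+\alpha(\phi h)Y'.$$
Take $\phi=R^k$ and $Y=\partial_p$, and evaluate on $u_m$. Since $\alpha(\phi h)$ preserves the filtration, $\partial_p(Z_\phi u_m)$ vanishes for $p>m+kj$ and is nonzero for $p=m+kj$. The mirror statement holds for $\partial'_p$.

By Lemma 1d), parallel elements with the same leading monomial have leading coefficients with a constant ratio. This has two consequences.

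First, subtracting leading terms, we see that any parallel element of $A_i$ is a series in fractional powers of the $i$-th component of $R$, with constant coefficients. The conductor is defined by linear equations involving rows $0$ and $1$ only. So the coefficients of $R$, and hence of all parallel elements, depend only on these two rows. The set of parallel elements is $\bar D$-stable, so their coefficients also depend only on rows $-1$ and $0$. Therefore they lie in $\F$, and $Z_\phi u_m\in\F$.

Second, the fields $Z_\phi$ with $\phi$ of bounded order form a finite-dimensional space over $\mathbb C$, since $Z_\phi=0$ for deep $\phi$. This space is stable under $D$ and $\bar D$, and
$$Z_\phi u_{m,n}=D^m\bar D^n\bigl(Z_{D^{-m}\bar D^{-n}\phi}\,u\bigr).$$
Hence the dependence on $m,n$ is through exponential polynomials. Shifts preserve the degrees of the components of $R^k$, so the variables $u_{\pm kj}$ are the extreme ones at every site. The Theorem is proved.

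\section{Application to the Hydon--Viallet equation}

For the equation
\begin{equation}\label{HV}
u_{1,1}u(u_1-1)(\bar u_1+1)+(u_1+1)(\bar u_1-1)=0
\end{equation}
the following symmetry was found in \cite{GGH}:
$$u_t=(-1)^{m+n}g,\qquad g=\frac{u(u^2-1)(u_1u_{-1}+1)}{q\,D^{-1}q},\qquad q=uu_1+u_1-u+1.$$
Take for $K$ the rational functions. We have
$$g_{u_1}=-\frac{u(u^2-1)}{q^2},\qquad g_{u_{-1}}=\frac{u(u^2-1)}{(D^{-1}q)^2},\qquad\frac{\partial^2\log q}{\partial u\,\partial u_1}=\frac2{q^2},$$
so (H2) holds.

Suppose (H1) fails for some $W$, and shift $W$ so that its last variable is $u$. Applying $\partial_0$, we find that $h=W_u\ne0$ satisfies
\begin{equation}\label{hv2}
c\,\frac h{\bar Dh}=\varphi_0=-\frac{2\bar u_1}{u^2-1}.
\end{equation}
For each $m$, use the $u_p$ and $u_{m,1}$ as coordinates on the two rows, and consider the divisors $u_m=0$ and $u_m=\infty$. By (\ref{HV}), $u_{m+1,1}$ has a simple pole on the first and a simple zero on the second. The other $u_{p,1}$ remain finite and algebraically independent there. So the orders of $\bar Dh$ on these divisors equal the orders of $h$ at $u_{m+1}=\infty$ and $u_{m+1}=0$.

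Add the orders over all these divisors. The left side of (\ref{hv2}) gives $0$. On the right side, $\bar u_1$ gives $-1+1$ and $1/(u^2-1)$ gives $2$. This contradiction proves (H1).

Thus the three-point symmetry alone implies that (\ref{HV}) has commuting rational symmetries on $2k+1$ points for every $k$.

\section{Conclusions}

Under conditions (H1) and (H2), one successful application of the symmetry test, in any order, proves the existence of an infinite commuting hierarchy. The hierarchy is given by formula (\ref{Z}) and is rational whenever the equation is affine linear and the given symmetry is rational. It lies in the same lattice direction as the given symmetry, and we do not claim that it is autonomous.

The Theorem does not cover symmetries with unequal left and right orders, equations with integrals in $\F$, or cases where (H2) fails, such as linear equations and equations of Burgers type.

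\end{document}
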